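\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Sym}{\mathsf{S}^2}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newcommand{\tp}{{\scriptscriptstyle\mathsf{T}}}

\begin{document}

\title{Pierce--Birkhoff conjecture fails by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the piecewise quadratic function of Lai, Lim, and Ren is not a finite lattice combination of polynomials. It rests on one observation: in a set of monomials closed under permuting the variables, the leading monomial has sorted exponents. The same argument gives counterexamples with two polynomial pieces and any finite order of smoothness.
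\end{abstract}

\maketitle

A \emph{semialgebraic spline} is a continuous function on $\mathbb{R}^n$ that agrees with a polynomial on each set of a finite semialgebraic partition. A \emph{lattice combination} of polynomials is a function obtained from finitely many real polynomials by taking maxima and minima finitely many times. Every lattice combination is a semialgebraic spline. The converse is a problem going back to Birkhoff and Pierce \cite{BP} and Henriksen and Isbell \cite{HI}:

\begin{conjecture}[Pierce--Birkhoff]\label{conj:PB}
Every semialgebraic spline on $\mathbb{R}^n$ is a lattice combination of polynomials.
\end{conjecture}

This holds when $n \le 2$ \cite{Mahe} and when the partition is cut out by hyperplanes \cite{LL}. Lai, Lim, and Ren \cite{LLR} recently disproved it with a homogeneous piecewise quadratic function of two symmetric $5 \times 5$ matrices, so that $n = 30$. They also report examples in dimensions as low as five, which they describe as harder to verify.

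The proof in \cite{LLR} has three stages. It reduces the problem to the signs of quadratic polynomials, determines all quadrics containing a certain orbit of singular matrix pairs, and perturbs a generic point of that orbit in two ways. Most of the work is in the second stage, which uses a bihomogeneous decomposition, degenerations to rank one, polarization, and the Zariski density of the real points of an irreducible hypersurface.

We prove the same theorem, for the same function, without the first two stages. We restrict a polynomial of arbitrary degree to two curves and look at its leading monomial. No orbit is introduced, and the only algebraic geometry required is that a nonzero real polynomial is nonzero somewhere. The argument works for matrices of any size $m \ge 4$, and Section~\ref{sec:smooth} shows that it is not tied to quadratic pieces.

From \cite{LLR} we keep the function, the device of changing one sign of a diagonal matrix in a generic basis, and the passage of extended-real limits through maxima and minima. Comparing a spline at two points of the real spectrum, here two curves, is the approach of Madden \cite{Madden}, and curves with rationally independent exponents are used in this setting in \cite{LMSS}. The fact that a leading exponent is sorted comes from the classical proof of the fundamental theorem on symmetric polynomials \cite[Chapter~7]{CLO}. Our contribution is to show that this fact can replace both the degree reduction and the classification of quadrics.

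\section{The function of two symmetric matrices}\label{sec:function}

Fix $m \ge 4$ and let $\mathbb{V} = \Sym(\mathbb{R}^m) \times \Sym(\mathbb{R}^m)$ be the space of pairs $(X,Y)$ of real symmetric $m \times m$ matrices. Writing $P = XY$, put
\[
h(X,Y) = \min_{i \ne j,\, \pm} \bigl( P_{ii} \pm (m-1) P_{ij} \bigr),
\qquad
\Omega = \{ (X,Y) \in \mathbb{V} : h(X,Y) > 0,\ \det X > 0 \},
\]
and
\[
f = h \cdot 1_\Omega ,
\]
where $1_\Omega$ is the indicator function of $\Omega$. For $m = 5$ this is exactly the function in \cite{LLR}. As there, its continuity comes from diagonal dominance.

\begin{proposition}\label{prop:spline}
The function $f$ is a semialgebraic spline whose pieces are quadratic forms, and $f(\lambda X, \lambda Y) = \lambda^2 f(X,Y)$ for all $\lambda > 0$.
\end{proposition}

\begin{proof}
Since $h$ is a minimum of finitely many quadratic forms and $\Omega$ is an open semialgebraic cone, only continuity needs proof. It suffices that $h = 0$ on the boundary of $\Omega$. At a boundary point, $h$ and $\det X$ are nonnegative and one of them is zero. If $\det X = 0$, then $Pv = 0$ for some $v \ne 0$, which we scale so that $v_i = 1 = \max_j |v_j|$ for some $i$. Then
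\[
P_{ii} = -\sum_{j \ne i} P_{ij} v_j \le (m-1) \max_{j \ne i} |P_{ij}|,
\]
so $h \le 0$. Thus $h = 0$ in either case.
\end{proof}

\section{A symmetry of polynomials in a generic basis}\label{sec:symmetry}

For $U \in \GL_m(\mathbb{R})$, nonzero reals $x_1,\dots,x_m$, and $t > 0$, consider the point
\[
z_U(x,t) = \bigl( U \diag(x_1,\dots,x_m) U^\tp,\; U^{-\tp} \diag(t/x_1,\dots,t/x_m) U^{-1} \bigr) \in \mathbb{V}.
\]
At this point $P = tI$ and $\det X = (\det U)^2 x_1 \cdots x_m$, so
\begin{equation}\label{eq:values}
f\bigl(z_U(x,t)\bigr) =
\begin{cases}
t & \text{if } x_1 \cdots x_m > 0,\\
0 & \text{if } x_1 \cdots x_m < 0.
\end{cases}
\end{equation}

Substituting $z_U(x,t)$ into a polynomial $g$ on $\mathbb{V}$ and collecting terms gives a finite sum
\begin{equation}\label{eq:expansion}
g\bigl(z_U(x,t)\bigr) = \sum_{k,b} c_{k,b}(U)\, x^k t^b,
\qquad
x^k = x_1^{k_1} \cdots x_m^{k_m}, \quad k \in \mathbb{Z}^m, \quad b \in \mathbb{Z}_{\ge 0}.
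\end{equation}
By construction, each monomial $x^k t^b$ here is a product, with repetitions allowed, of factors from the list
\begin{equation}\label{eq:factors}
x_1, \dots, x_m, \quad t/x_1, \dots, t/x_m.
\end{equation}
The \emph{support of $g$ at $U$} is the set of monomials $x^k t^b$ with $c_{k,b}(U) \ne 0$. We call it \emph{symmetric} if it is closed under permutations of $x_1,\dots,x_m$.

\begin{lemma}[Symmetric supports]\label{lem:support}
Given finitely many polynomials on $\mathbb{V}$, there is a $U \in \GL_m(\mathbb{R})$ at which all of them have symmetric support.
\end{lemma}

\begin{proof}
Their coefficients $c_{k,b}$ form a finite set of rational functions on $\GL_m(\mathbb{R})$. Choose $U$ so that none of these vanishes at $U$ unless it vanishes identically. For a permutation matrix $S$ and any $W \in \GL_m(\mathbb{R})$ we have $z_{WS}(x,t) = z_W(Sx,t)$, and hence $c_{k,b}(WS) = c_{Sk,b}(W)$. So $c_{k,b}$ vanishes identically if and only if $c_{Sk,b}$ does.
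\end{proof}

\section{The two curves}\label{sec:curves}

Choose real numbers
\[
\tfrac13 < w_1 < w_2 < \dots < w_m < \tfrac12
\]
with $1, w_1, \dots, w_m$ linearly independent over $\mathbb{Q}$. Given $U \in \GL_m(\mathbb{R})$, define two curves in $\mathbb{V}$ by
\[
\gamma_\pm(t) = z_U\bigl( (t^{w_1},\, t^{w_2},\, \pm t^{w_3},\, t^{w_4}, \dots, t^{w_m}),\, t \bigr), \qquad t > 0.
\]

\begin{proposition}\label{prop:limits}
If a polynomial $g$ has symmetric support at $U$, then
\begin{equation}\label{eq:limits}
\lim_{t \downarrow 0} \frac{g(\gamma_+(t))}{t} = \lim_{t \downarrow 0} \frac{g(\gamma_-(t))}{t},
\end{equation}
both limits existing in $[-\infty,\infty]$.
\end{proposition}

\begin{proof}
We may assume that the support is nonempty. Along $\gamma_\pm$, the monomial $x^k t^b$ in \eqref{eq:expansion} becomes $(\pm 1)^{k_3} t^e$, where
\[
e = b + k_1 w_1 + \dots + k_m w_m
\]
is its \emph{weight}. Distinct monomials have distinct weights by linear independence. Let $x^k t^b$ be the monomial of least weight $e$ in the support, and $c \ne 0$ its coefficient. Then
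\[
g(\gamma_\pm(t)) = (\pm 1)^{k_3} c\, t^e \bigl(1 + o(1)\bigr) \qquad \text{as } t \downarrow 0,
\]
so \eqref{eq:limits} holds if $k_3 = 0$ or if $e > 1$.

The exponents of this monomial are sorted:
\[
k_1 \ge k_2 \ge \dots \ge k_m .
\]
Indeed, if $i < j$ and $k_i < k_j$, then exchanging $x_i$ and $x_j$ gives a monomial of the support whose weight is smaller by $(k_j - k_i)(w_j - w_i) > 0$.

Now write $x^k t^b$ as a product of factors from \eqref{eq:factors}. Every $x_i$ has weight greater than $\frac13$, and every $t/x_i$ has weight greater than $\frac12$. If $k_3 > 0$, then $k_1, k_2, k_3 > 0$, so the product includes $x_1$, $x_2$, and $x_3$. If $k_3 < 0$, then $k_3, k_4 < 0$, so it includes $t/x_3$ and $t/x_4$. Either way $e > 1$.
\end{proof}

The case $m = 5$ of the following is the main theorem of \cite{LLR}.

\begin{theorem}[The quadratic counterexample]\label{thm:main}
For every $m \ge 4$, the function $f$ on $\mathbb{V} \cong \mathbb{R}^{m(m+1)}$ is continuous, piecewise quadratic, and positively homogeneous of degree two, but is not a lattice combination of real polynomials of any degrees.
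\end{theorem}

\begin{proof}
The first three properties are Proposition~\ref{prop:spline}. Suppose $f$ is a lattice combination of polynomials $g_1,\dots,g_N$, and choose $U$ for them by Lemma~\ref{lem:support}. By Proposition~\ref{prop:limits}, each $g_i$ satisfies \eqref{eq:limits}. Maxima and minima commute with division by $t > 0$ and with limits in $[-\infty,\infty]$, so $f$ satisfies \eqref{eq:limits} too. But by \eqref{eq:values}, the two limits for $f$ are $1$ and $0$.
\end{proof}

\section{The smooth counterexamples}\label{sec:smooth}

The disproof of Conjecture~\ref{conj:PB} is now complete. By moving the sign to a later position in a larger matrix, we also see that assuming more derivatives or fewer pieces does not save the conjecture. Let $r \ge 1$ be an integer, take $m = 8r$, and put
\[
H(X,Y) = (\tr P)^2 - (m-1) \sum_{i,j} P_{ij}^2,
\qquad
\Omega' = \{ H > 0,\ \det X > 0 \},
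\qquad
F = H^r \cdot 1_{\Omega'} .
\]

\begin{theorem}[The two-piece counterexample]\label{thm:smooth}
The function $F$ is a semialgebraic spline of class $C^{r-1}$ with the two pieces $H^r$ and $0$. It is not a lattice combination of polynomials.
\end{theorem}

\begin{proof}
If $\det X = 0$, then $Pv = 0$ for a unit vector $v$. Hence $\tr P = \tr\bigl(P(I - vv^\tp)\bigr)$, and the Cauchy--Schwarz inequality gives $H \le 0$. As in Proposition~\ref{prop:spline}, it follows that $H$ vanishes on the boundary of $\Omega'$. So $q H^j 1_{\Omega'}$ is continuous for every polynomial $q$ and every $j \ge 1$. For $j \ge 2$ it vanishes to second order at each boundary point, and is therefore differentiable everywhere, with partial derivatives $(H \partial q + j q\, \partial H) H^{j-1} 1_{\Omega'}$. By induction it is of class $C^{j-1}$. In particular $F$ is of class $C^{r-1}$.

Set $s = 4r+1$. Define $\gamma_\pm$ as in Section~\ref{sec:curves}, but with
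\[
\tfrac{2r}{4r+1} < w_1 < \dots < w_m < \tfrac12
\]
and with the sign $\pm$ in position $s$. Let $g$ have nonempty symmetric support at $U$, and let $x^k t^b$ be its monomial of least weight $e$. As before, $k$ is sorted and $g(\gamma_\pm(t)) = (\pm 1)^{k_s} c\, t^e (1 + o(1))$. If $k_s > 0$, the monomial includes the $4r+1$ factors $x_1,\dots,x_s$. If $k_s < 0$, it includes the $4r$ factors $t/x_s,\dots,t/x_m$. So either $k_s = 0$ or $e > 2r$, and $g(\gamma_\pm(t))/t^{2r}$ has the same limit for both signs. This is also true when the support is empty.

If $F$ were a lattice combination, then with $U$ chosen by Lemma~\ref{lem:support} the same would hold for $F$. But $H = mt^2$ when $P = tI$, so the two limits for $F$ are $m^r$ and $0$.
\end{proof}

The case of Conjecture~\ref{conj:PB} with two polynomial pieces is equivalent to Madden's separation conjecture \cite[Proposition~1.5]{LMSS}. Theorem~\ref{thm:smooth} therefore refutes that conjecture as well.

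\section{Role of artificial intelligence}

This article, including its proofs, was produced by the language model Claude, starting from \cite{LLR}. The proofs have not been checked in a proof assistant.

\end{document}
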